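\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NP}{{\sf NP}}
\newcommand{\cutmim}{\mathrm{cutmim}}
\newcommand{\K}{\mathcal{K}}

\title{List $4$-Colouring $H$-Free Graphs: a Quasi-Polynomial Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc List $k$-Colouring} problem, every vertex of a graph has a list of colours from $\{1,\ldots,k\}$, and we must pick a colour from each list so that adjacent vertices get different colours. A graph is $H$-free if it has no induced copy of $H$. Let $P_t$ denote the $t$-vertex path.

\medskip\noindent
Chudnovsky, Hajebi and Spirkl (Combinatorica 2024) classified the complexity of {\sc List $k$-Colouring} for $H$-free graphs for every $k\geq 5$. For $k=3$, every case is known to be quasi-polynomial or \NP-complete. We give such a dichotomy for the remaining value $k=4$. The problem is solvable in $n^{O(\log n)}$ time if $H$ is an induced subgraph of $rP_4$, $rP_2+P_5$ or $rP_1+P_3+P_5$ for some $r$, and it is \NP-complete otherwise. Our hardness results also hold without lists: {\sc $4$-Colouring} is \NP-complete for $(P_4+P_5)$-free graphs and for $(P_2+P_3+P_5,P_3+P_6)$-free graphs.

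\medskip\noindent
Our algorithms use the link between induced matchings and subdivided stars with which Brettell, Horsfield, Munaro and Paulusma bounded mim-width. We apply it to pieces of the graph, and we combine the pieces by majority arguments.
\end{abstract}

\section{Introduction}

Colouring problems are among the best-studied problems on hereditary graph classes; see~\cite{GJPS17} for a survey. An instance of {\sc List $k$-Colouring} is a pair $(G,L)$, where $G$ is a graph and $L(v)\subseteq\{1,\ldots,k\}$ is the {\it list} of the vertex $v$. A {\it colouring} of $(G,L)$ gives each vertex a colour from its list so that adjacent vertices get different colours, and the question is whether one exists. If all lists equal $\{1,\ldots,k\}$, this is {\sc $k$-Colouring}.

A graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to $H$, and {\it $(H_1,H_2)$-free} if it is both $H_1$-free and $H_2$-free. We write $P_t$ and $K_t$ for the path and the complete graph on $t$ vertices, $H_1+H_2$ for a disjoint union, and $rH$ for $r$ disjoint copies of $H$. A {\it linear forest} is a graph whose components are paths.

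For fixed $k$, the basic question is for which $H$ the problem stays \NP-complete on $H$-free graphs. Assuming that \NP-complete problems have no quasi-polynomial-time algorithms, the answer for {\sc List $k$-Colouring} is known for every $k\neq 4$. In this paper we give the answer for $k=4$.

One of our tools is mim-width. For disjoint sets $X,Y\subseteq V(G)$, let $\cutmim_G(X,Y)$ be the largest size of an induced matching in the bipartite graph formed by the edges between $X$ and~$Y$. A {\it branch decomposition} of $G$ is a subcubic tree whose leaves are the vertices of $G$. Each edge of the tree splits $V(G)$ into two sets $X$ and $Y$, and the {\it mim-width} of the decomposition is the largest resulting value of $\cutmim_G(X,Y)$. Given a decomposition of bounded mim-width, {\sc List $k$-Colouring} can be solved in polynomial time. This follows from~\cite{BTV13} and an observation of Kwon; see~\cite[Theorem~1]{BHMP}.

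\subsection*{Related Work}

If $H$ is not a linear forest, then {\sc $k$-Colouring} is \NP-complete for $H$-free graphs for every $k\geq 3$~\cite{EHK98,Ho81,LG83}. If $H$ is a linear forest, then {\sc List $3$-Colouring} is solvable in quasi-polynomial time for $H$-free graphs~\cite{PPR21}. For five or more colours, a line of work~\cite{HKLSS10,CGKP15,HLS22} ended with the following result.

\begin{theorem}[\cite{CHS24}]\label{t-five}
For every $k\geq 5$, {\sc List $k$-Colouring} for $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $rP_3$ or $rP_1+P_5$ for some $r$, and \NP-complete otherwise.
\end{theorem}

\noindent
Rz\k{a}\.zewski~\cite{Rz26} recently proved that {\sc $k$-Colouring} is \NP-complete for $(P_2+P_4)$-free graphs if $k\geq 6$. Together with~\cite{Hu16}, this gives the same dichotomy without lists for $k\geq 6$.

The algorithms of Theorem~\ref{t-five} also work for $k=4$. On the hardness side, we have:

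\begin{theorem}[\cite{GPS14,Hu16}]\label{t-four}
{\sc List $4$-Colouring} is \NP-complete for $P_6$-free graphs, and {\sc $4$-Colouring} is \NP-complete for $P_7$-free graphs.
\end{theorem}

\noindent
In contrast, {\sc $4$-Colouring} is polynomial-time solvable for $P_6$-free graphs~\cite{CSZ24}. These results leave {\sc List $4$-Colouring} open for every $P_6$-free linear forest $H$ that contains an induced $P_2+P_4$.

Let $K_{1,s}^1$ be the star with $s$ edges, each subdivided once, so $K_{1,2}^1=P_5$. Our starting point is a result of Brettell, Horsfield, Munaro and Paulusma.

\begin{theorem}[\cite{BHMP}]\label{t-mim}
For fixed $r$, $s$ and $t$, a branch decomposition of bounded mim-width can be found in polynomial time for every $(K_r,K_{1,s}^1,P_t)$-free graph.
\end{theorem}

\noindent
They partition the vertices according to their first neighbour in a small dominating set. For any two parts, some vertex is then complete to one and anticomplete to the other. By Ramsey's Theorem, this vertex turns a large induced matching between the two parts into a subdivided star. Hence all such matchings are small.

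\subsection*{Our Results}

We prove the following two theorems.

\begin{theorem}\label{t-alg}
For every $r\geq 1$ and $H\in\{rP_4,\ rP_2+P_5,\ rP_1+P_3+P_5\}$, {\sc List $4$-Colouring} can be solved in $n^{O(\log n)}$ time for $H$-free graphs on $n$ vertices.
\end{theorem}

\begin{theorem}\label{t-hard}
{\sc $4$-Colouring} is \NP-complete for $(P_4+P_5)$-free graphs and for $(P_2+P_3+P_5,P_3+P_6)$-free graphs.
\end{theorem}

\noindent
To our knowledge, Theorem~\ref{t-hard} gives the first $P_7$-free linear forests for which {\sc $4$-Colouring} is hard. The two theorems cover all open cases of the list problem.

\begin{corollary}\label{c-main}
{\sc List $4$-Colouring} for $H$-free graphs is solvable in $n^{O(\log n)}$ time if $H$ is an induced subgraph of $rP_4$, $rP_2+P_5$ or $rP_1+P_3+P_5$ for some $r$, and is \NP-complete otherwise. The same holds for {\sc $4$-Colouring} whenever $H$ is not of the form $aP_1+bP_2+P_6$ with $a,b\geq 0$.
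\end{corollary}

\begin{proof}
We may assume that $H$ is a linear forest. Let $P$ be a longest component and let $H'=H-P$. If $P$ has at most four vertices, then $H$ is an induced subgraph of some $rP_4$. Suppose that $P=P_5$. If $H'$ contains an induced $P_4$ or $P_2+P_3$, then Theorem~\ref{t-hard} applies. Otherwise $H'$ is an induced subgraph of some $rP_2$ or $rP_1+P_3$, and Theorem~\ref{t-alg} applies. If $P$ has at least six vertices, then Theorem~\ref{t-four} applies, except for {\sc $4$-Colouring} with $P=P_6$. In that case $H'$ contains an induced $P_3$ by assumption, and we use Theorem~\ref{t-hard}.
\end{proof}

Our classes contain arbitrarily large subdivided stars, so Theorem~\ref{t-mim} does not apply to them. We use the argument behind it in two ways. For $rP_4$-free graphs, we run it with dominating vertices that have at least three available colours. This solves the pieces of the graph around such vertices (Lemmas~\ref{l-dom} and~\ref{l-piece}). For the other two families, we use it to produce a subdivided star whose neighbourhood we control, which restricts the rest of the graph (Lemma~\ref{l-split}). In both cases we then show that the pieces can be combined by a majority argument.

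Section~\ref{s-pre} contains the preprocessing, which is the only step that takes more than polynomial time. We prove Theorem~\ref{t-alg} in Sections~\ref{s-p4} and~\ref{s-p5}, and Theorem~\ref{t-hard} in Section~\ref{s-hard}. Section~\ref{s-con} states what we leave open.

\section{Preliminaries}\label{s-pre}

For a vertex set $X$, we let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. Two disjoint sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is.

From now on, all lists are subsets of $\{1,2,3,4\}$. A {\it subinstance} is obtained by deleting vertices and shrinking lists. A vertex is {\it small} if its list has size~$2$ and {\it big} if its list has size at least~$3$. Two vertices {\it meet} if their lists intersect, and are {\it opposite} otherwise. An edge is {\it active} if its ends meet; only active edges constrain a colouring. {\it Active neighbours} and {\it active components} are taken in the graph of active edges. An instance $(G,L)$ is {\it reduced} if:
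\begin{itemize}
\item[(R1)] $G$ is $K_5$-free and every list has size at least~$2$;
\item[(R2)] every colour in the list of a vertex is also in the list of one of its neighbours;
\item[(R3)] for every set $\lambda$ of two colours, each component of the subgraph induced by the vertices with list $\lambda$ is bipartite, and no vertex whose list intersects $\lambda$ has neighbours on both sides of such a component;
\item[(R4)] there is only one active component.
\end{itemize}
If one of (R1)--(R3) fails, then we can answer no, or colour and delete a vertex (updating the lists of its neighbours), or remove $\lambda$ from a list. Active components can be treated separately. Hence, in polynomial time, we can replace an instance by at most $n$ reduced subinstances. In a reduced instance a big vertex meets every vertex, and opposite vertices have complementary lists. An instance without big vertices is an instance of {\sc $2$-Sat}.

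A {\it pattern} is an instance $(F,\pi)$ with at most $25$ vertices and no empty list. It {\it repeats $m$ times} in a graph $G_0$ if $G_0$ has $m$ disjoint induced copies of $F$ with the following property, where $v^s$ denotes the vertex $v$ in the $s$th copy. For all $u,v\in V(F)$, possibly equal, the pairs $u^sv^t$ with $s<t$ are all edges or all non-edges, and they are non-edges if $\pi(u)\cap\pi(v)\neq\emptyset$.

The next lemma uses the branching technique of Gartland and Lokshtanov~\cite{GL20} and of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR21}. The idea of eliminating induced paths whose lists pairwise intersect appears, for $P_3$, in~\cite{HLS22}. See~\cite{GLMN26} for a related quasi-polynomial dichotomy for {\sc Odd Cycle Transversal}.

\begin{lemma}\label{l-clean}
Fix $m\geq 2$. Given an instance $(G_0,L_0)$ on $n$ vertices, we can compute in $n^{O(\log n)}$ time a family of subinstances with two properties. First, $(G_0,L_0)$ has a colouring if and only if some member has one. Second, every pattern that is a subinstance of a member repeats $m$ times in $G_0$.
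\end{lemma}

\begin{proof}
By Ramsey's Theorem, there is an $M$ such that every colouring of the edges of $K_M$ with $2^{625}$ colours has a monochromatic $K_m$. Let $\varepsilon=(25M)^{-2}$. An {\it occurrence} of $(F,\pi)$ in $(G,L)$ is an embedding $\eta$ of $F$ as an induced subgraph of $G$ with $\pi(p)\subseteq L(\eta(p))$ for all $p$.

Suppose that the current instance has an occurring pattern $(F,\pi)$, together with $p\in V(F)$, $v\in V(G)$ and $i\in\pi(p)\cap L(v)$, such that $\eta(p)\in N[v]$ for at least an $\varepsilon$-fraction of the occurrences~$\eta$. Then we branch. In the first branch we remove $i$ from $L(v)$. In the second we delete $v$ and remove $i$ from the lists of its neighbours. No new occurrences are ever created, and the second branch destroys an $\varepsilon$-fraction of the occurrences of $(F,\pi)$. There are constantly many patterns, each with at most $n^{25}$ occurrences. So a root-to-leaf path has at most $4n$ steps, of which $O(\log n)$ take the second branch. The $n^{O(\log n)}$ leaves form our family.

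Let $(F,\pi)$ occur in a leaf, and choose occurrences $\eta_1,\ldots,\eta_M$ independently and uniformly. Let $s\neq t$ and $p,q\in V(F)$. If $\pi(p)$ intersects $\pi(q)$, then $\eta_t(p)\in N[\eta_s(q)]$ has probability less than $\varepsilon$, as we cannot branch. For any $p$ and $q$, the event $\eta_t(p)=\eta_s(q)$ has probability less than~$\varepsilon$, because $\eta_t(p)=v$ implies $\pi(p)\subseteq L(v)$. By the union bound, there is a choice for which none of these events holds. Colour each pair $s<t$ by the set of pairs $(p,q)$ for which $\eta_s(p)\eta_t(q)$ is an edge. A monochromatic $K_m$ gives the required copies.
\end{proof}

We also need the following lemma, which we state with a slightly weaker bound than the original.

\begin{lemma}[\cite{BHMP}]\label{l-join}
Let $(X_1,\ldots,X_p)$ be a partition of $V(G)$ with $\cutmim_G(X_i,X_j)\leq c$ for all $i\neq j$. From branch decompositions of the graphs $G[X_i]$ of mim-width at most $w$, we can construct in polynomial time a branch decomposition of $G$ of mim-width at most $w+cp^2$.
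\end{lemma}

\section{The Proof of Theorem~\ref{t-alg} for $rP_4$}\label{s-p4}

An induced $P_4$ is {\it forbidden} if its vertices pairwise meet. An instance is {\it tame} if all lists have size at least~$2$ and there is no forbidden path. Tameness passes to subinstances whose lists have size at least~$2$. We will solve tame instances in polynomial time.

A {\it core} is a component of the subgraph induced by the big vertices. Let $\K(v)$ be the set of cores that contain $v$ or a neighbour of $v$. Two vertices {\it share a core} if these sets intersect.

\begin{lemma}\label{l-facts}
In a tame instance the following hold.
\begin{itemize}
\item[(i)] If a small vertex $a$ has a neighbour in a core $K$ and an active neighbour outside $N[K]$, then $a$ is complete to $K$. In particular, if $|\K(a)|\geq 2$, then $a$ is complete to every core in $\K(a)$.
\item[(ii)] If $uv$ is an active edge, then one of $\K(u)$, $\K(v)$ contains the other.
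\item[(iii)] If two small non-adjacent vertices $u$ and $v$ meet and share a core, then $\K(u)=\K(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails for the active neighbour $b$, then there is a forbidden path $bakk'$ with $k,k'\in K$. Statement~(ii) is clear if $u$ or $v$ is big. Otherwise its failure gives a forbidden path $kuvk'$ with $k$ and $k'$ big. For~(iii), suppose that $u$ has a neighbour $k'$ in a core outside $\K(v)$, and let $k$ be a neighbour of $v$ in a shared core. By~(i), the path $k'ukv$ is forbidden.
\end{proof}

The next lemma is the argument of~\cite{BHMP}, applied to a set of big vertices.

\begin{lemma}\label{l-dom}
Let $(G,L)$ be tame and $K_5$-free, and let $D$ be a set of at most four big vertices. Let $(G,L')$ be a subinstance in which some colour is in no list of a vertex outside $N[D]$. Then $(G,L')$ can be solved in polynomial time.
\end{lemma}

\begin{proof}
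Let $D=\{d_1,\ldots,d_p\}$. We try every colouring of $D$. We delete $D$ and then, repeatedly, every vertex with only one remaining colour, each time updating the lists of the neighbours. If a list becomes empty, we discard the branch. For $i\leq p$, let $X_i$ be the set of remaining vertices whose first neighbour in $D$ is $d_i$. Let $X_{p+1}$ consist of the other remaining vertices.

The current lists in $X_i$ have size at least~$2$ and all avoid one colour, so they pairwise intersect. Hence $G[X_i]$ is $P_4$-free, and Theorem~\ref{t-mim} applies to it. Let $G'$ be the graph on the remaining vertices formed by the edges that are active for $L$. Then $G'[X_i]=G[X_i]$.

We claim that $\cutmim_{G'}(X_i,X_j)\leq 4\cdot 11^2$ for $i<j$. There are $11$ possible lists. So a larger induced matching contains five edges $xy$, with $x\in X_i$, that have the same pair $(L(x),L(y))$. As $G$ is $K_5$-free, two of them, $xy$ and $x'y'$, have $x$ and $x'$ non-adjacent in $G$. Since $x'$ meets $y$, these two are also non-adjacent in $G$. The big vertex $d_i$ is complete to $X_i$ and anticomplete to $X_j$, so $yxd_ix'$ is forbidden. This proves the claim. Lemma~\ref{l-join} now gives a decomposition of $G'$ of bounded mim-width.
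\end{proof}

\begin{lemma}\label{l-piece}
Let $(G,L)$ be tame and reduced. Let $T$ be the set of small vertices without big neighbours, and let $U$ be an active component of $G-T$. Then every subinstance $(G[U],L')$ can be solved in polynomial time.
\end{lemma}

\begin{proof}
All terms refer to $(G[U],L)$. We may assume that $L'$ has no empty list. Note that $\K(v)\neq\emptyset$ for every $v\in U$.

First suppose that there is only one core $K$. Let $D$ contain one vertex from each component of the complement of $G[K]$. Then $D$ is a clique, so $|D|\leq 4$. A connected $P_4$-free graph on at least two vertices has a disconnected complement. Applying this to $G[K]$, and to $G[K\cup\{a\}]$ for each small vertex $a$, we find that $D$ dominates $U$. So Lemma~\ref{l-dom} applies.

Next suppose that there are at least two cores and that some $\K(z)$ contains all of them. Let $d$ be any big vertex. By Lemma~\ref{l-facts}(i) and~(iii), every vertex outside $N[d]$ is adjacent or opposite to $z$. We try each colour for $z$, update the lists, and apply Lemma~\ref{l-dom} with $D=\{d\}$.

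Finally suppose that no $\K(z)$ contains all cores. Two vertices $u$ and $v$ {\it overlap} if $\K(u)$ and $\K(v)$ intersect but neither contains the other. By Lemma~\ref{l-facts}, overlapping vertices are small and opposite. Call $u$ a {\it top} vertex if $\K(u)$ is inclusion-maximal. A {\it group} consists of all top vertices with the same set $\K(u)$.

Every top vertex $u$ overlaps some top vertex. Indeed, some active edge $xy$ has $\K(x)\subseteq\K(u)$ and $\K(y)\not\subseteq\K(u)$. Then $\K(x)\subseteq\K(y)$, and any top vertex $v$ with $\K(y)\subseteq\K(v)$ overlaps $u$. It follows that the members of a group are small, have the same list, and are complete to their cores. By~(R3), each group is independent. By Lemma~\ref{l-facts}(ii), there is no active edge between two groups. Two groups that share a core are opposite, so each core is adjacent to at most two groups.

Let $e$ be a non-top vertex that shares a core with a top vertex $v$. We claim that $\K(e)\subsetneq\K(v)$. If not, choose a top vertex $u$ with $\K(e)\subsetneq\K(u)$. Both $e$ and $u$ overlap $v$, so they have the same list. They are adjacent by Lemma~\ref{l-facts}(iii) and have a common big neighbour, contrary to~(R3). This proves the claim. By Lemma~\ref{l-facts}(i) and~(iii), $e$ is adjacent or opposite to $v$.

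Thus the active neighbours of $v$ are exactly the non-top vertices that meet $v$ and share a core with it. In particular, they are the same for all members of a group. If two members have disjoint lists in $L'$, then the group must use both of its colours. Otherwise we may assume that it is monochromatic, by copying the colour of a member with a smallest list. So we need to consider at most two {\it states} (sets of used colours) for each group.

Let $U'$ be an active component of the graph induced by the non-top vertices. By the claim and Lemma~\ref{l-facts}(ii), all vertices of $U'$ share cores with the same one or two groups. Once the states of these groups are fixed, the colours they use are unavailable throughout $U'$. So we can solve $U'$ by Lemma~\ref{l-dom} with $D=\emptyset$. Each $U'$ therefore gives a constraint on at most two Boolean variables, and we finish by {\sc $2$-Sat}.
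\end{proof}

It remains to combine these pieces. The next lemma shows that this needs only constraints on pairs of vertices of $T$.

\begin{lemma}\label{l-helly}
Let $(G,L)$ be tame. Let $t_1,t_2,t_3$ be distinct small vertices without big neighbours, let $y_j\in L(t_j)$, and let $U=V(G)\setminus\{t_1,t_2,t_3\}$. Say that a colouring of $(G[U],L)$ {\em spares} $t_j$ if no neighbour of $t_j$ gets colour $y_j$. Suppose that, for each $j$, a colouring $\phi_j$ spares both vertices $t_l$ with $l\neq j$. Then some colouring $\psi$ spares all three and has $\psi(v)\in\{\phi_1(v),\phi_2(v),\phi_3(v)\}$ for every $v\in U$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. For every $v\in U$, replace $L(v)$ by $\{\phi_1(v),\phi_2(v),\phi_3(v)\}$. A vertex whose new list has size~$1$ can keep its colour without any conflict, so we delete all such vertices. The instance stays tame. Call two non-adjacent vertices of $U$ {\it twins} if they have the same list and the same active neighbours. We may assume that there are no twins, as we could delete one, apply induction, and give it the colour of the other.

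Every small vertex $v\in U$ has a {\it majority colour} $\mu(v)$, used by two of the three colourings, and a {\it minority colour} $\nu(v)$. Let the {\it class} $S_j$ consist of the small vertices $v\in U$ with $\phi_j(v)=\nu(v)$. Put $\mu(t_j)=y_j$. We use two observations.
\begin{itemize}
\item[(1)] If $u\in S_j\cup\{t_j\}$ has a small neighbour $v\in U$ with $\mu(u)\in L(v)$, then $v\in S_j$ and $\nu(v)=\mu(u)$. In particular, the ends of an active edge between different classes have the same minority colour.
\item[(2)] Two small vertices with the same list and a common big neighbour are non-adjacent.
\end{itemize}
The first holds because only $\phi_j$ can give $v$ the colour $\mu(u)$. The second holds because a big vertex receives three different colours. By~(1), $\mu$ is a colouring of the small vertices of $U$ that spares $t_1$, $t_2$ and $t_3$.

We identify a set $C$ of cores with its union. A {\it $j$-exit} of $C$ is an edge $ab$ with $a\in S_j\cap N(C)$ and $b\notin N[C]$ such that $b$ is big or $\mu(b)=\nu(a)$. Every exit is active. If $b$ is small, then $b\in S_j\cup\{t_j\}$ by~(1).

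\medskip\noindent
{\bf Claim 1.} {\it Let $K$ and $K'$ be distinct cores and let $W=N(K)\cap N(K')$. Let $ab$ be a $j$-exit of $K$ such that $a\notin W$ and, if $b$ is big, $b$ is not complete to $W$. Then $W$ is disjoint from one of the two classes other than $S_j$.}

\smallskip\noindent
Suppose that $j=3$ and that there are $w_1\in W\cap S_1$ and $w_2\in W\cap S_2$. We show that $w_1$ and $w_2$ are twins. By Lemma~\ref{l-facts}(i), $W$ is complete to $K\cup K'$ and $a$ is complete to $K$. Pick $k\in K$ and $k'\in K'$. As $a\notin N(K')$, we have $b\notin K'$. Moreover, $b$ is not adjacent to $k'$, as otherwise $kabk'$ is forbidden. Let $w\in W$. If $w$ meets $a$, then it is adjacent to $a$, as otherwise $akwk'$ is forbidden. If $w$ meets both $a$ and $b$, then it is also adjacent to $b$, as otherwise $bawk'$ is forbidden. Let $W_0$ be the set of vertices of $W$ opposite to $a$. By~(2), $W_0$ is independent.

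Suppose that $b$ is small, and let $w\in W\setminus W_0$. If $\nu(a)\in L(w)$, then $w$ is adjacent to $a$ and $b$, and~(1) applied to $b$ gives $\phi_3(w)=\phi_3(a)$, a contradiction. So $\mu(a)\in L(w)$, and~(1) gives $w\in S_3$ and $\nu(w)=\mu(a)$. Hence $w_1,w_2\in W_0$, and by~(1) they have no active neighbour in $W$.

Suppose that $b$ is big. It has a non-neighbour $w_0\in W$, and necessarily $w_0\in W_0$. Then $b$ has no neighbour $w\in W_0$, as $bwkw_0$ would be forbidden. Let $w\in W\setminus W_0$. It is adjacent to $a$ and~$b$, and $L(w)\neq L(a)$ by~(2). So $w$ meets every $w'\in W_0$, and it is adjacent to $w'$, as otherwise $bwkw'$ is forbidden. If $w_1\notin W_0$, then~(1) gives $\nu(w_1)=\nu(a)$ and therefore $W_0\subseteq S_1$. But then $w_2\notin W_0$, and likewise $W_0\subseteq S_2$, a contradiction. By symmetry, $w_1,w_2\in W_0$, and both are complete to $W\setminus W_0$.

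In both cases, $w_1$ and $w_2$ are non-adjacent, have the same list, and have the same active neighbours in $W\cup K\cup K'$. Any other vertex $e$ is non-adjacent to $k$ or to $k'$, say to $k$. If $e$ were an active neighbour of only one of them, say $w_1$, then $ew_1kw_2$ would be forbidden. So $w_1$ and $w_2$ are twins. This contradiction proves Claim~1.

\medskip
A core $K$ is {\it easy} if, for some $j$, we obtain a colouring of $N[K]$ by using $\phi_j$ on $K$ and $\mu$ on $N(K)$. Let $K$ be a core that is not easy. Then $N(K)$ intersects all three classes. Choose $w_j\in S_j\cap N(K)$, for $j=1,2,3$, so that $C=\K(w_1)\cap\K(w_2)\cap\K(w_3)$ is inclusion-maximal. We call $C$ a {\it cluster}.

\medskip\noindent
{\bf Claim 2.} {\it For some $j$, the cluster $C$ has no $j$-exit.}

\smallskip\noindent
First, if $ab$ is any exit of $C$, then $a$ is complete to $C$. Otherwise, by Lemma~\ref{l-facts}(i), $a$ is complete to some core $K_1\in C$ and anticomplete to some core $K_2\in C$. If $b$ is big, then its core is not in~$C$, so $b$ is non-adjacent to some $w_i$. This contradicts Claim~1 for $K_1$ and $K_2$.

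Now suppose that $C$ has a $j$-exit $a_jb_j$ for each $j$, and put $x_j=\nu(a_j)$. We show:
\begin{itemize}
\item[(3)] $b_j$ has no neighbour $v\in N(C)\setminus S_j$ with $x_j\in L(v)$.
\end{itemize}
If $b_j$ is small, this follows from~(1). So suppose, without loss of generality, that $b_1$ lies in a core $K'$ and has a neighbour $v\in N(C)\cap S_2$. Then $vb_1$ is an exit, so $a_1$, $v$ and $a_3$ are all complete to $C$. By maximality, no core outside $C$ is adjacent to all three. Hence $a_3\notin N(K')$, and if $b_3$ is big, then it is non-adjacent to $a_1$ or to $v$. This contradicts Claim~1 for $K$, $K'$ and $a_3b_3$. Next we show:
\begin{itemize}
\item[(4)] no vertex $v\in N(K)\setminus S_j$ has $\mu(v)=x_j$.
\end{itemize}
Such a vertex is non-adjacent to $a_j$ by~(1) and to $b_j$ by~(3). Then $b_ja_jkv$ is forbidden, where $k$ is a neighbour of $v$ in $K$.

The colours $x_1$, $x_2$, $x_3$ are distinct. Indeed, suppose that $x_1=x_2$, and let $k\in K$. By~(3), $a_1b_2$ and $a_2b_1$ are non-edges. If $a_1$ and $a_2$ are non-adjacent, then $b_1a_1ka_2$ is forbidden. If $b_1$ and $b_2$ are adjacent, then $ka_1b_1b_2$ is forbidden. Otherwise $b_1a_1a_2b_2$ is forbidden.

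By~(4), and as $\mu(a_2)\neq\nu(a_2)$, the colour $\mu(a_2)$ differs from $x_1$, $x_2$ and $x_3$. Since $K$ is not easy, some $k\in K$ has a small neighbour $v$ with $\phi_1(k)=\mu(v)$. Then $v\in S_1$, so $\phi_1(k)\notin\{x_2,x_3\}$ by~(4). As $k$ is adjacent to $a_1$ and $a_2$, the colour $\phi_1(k)$ also differs from $\phi_1(a_1)=x_1$ and $\phi_1(a_2)=\mu(a_2)$. We have found five different colours. This contradiction proves Claim~2.

\medskip
For each cluster $C$, fix an index $j(C)$ as in Claim~2. Every $a\in S_{j(C)}\cap N(C)$ then has $\K(a)\subseteq C$. Distinct clusters are disjoint. To see this, let a cluster $C'$ intersect $C$. One of the three vertices defining $C'$ lies in $S_{j(C)}\cap N(C)$, so $C'\subseteq C$, and by symmetry $C'=C$.

We now define $\psi$. For each cluster $C$, we use $\phi_{j(C)}$ on $C$ and on $S_{j(C)}\cap N(C)$; we call the latter vertices {\it recoloured}. All other small vertices get their majority colour. Every core outside the clusters is easy, and we colour it by a $\phi_j$ that witnesses this.

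A recoloured vertex has big neighbours only in its own cluster. Hence $\psi$ equals $\phi_{j(C)}$ on $N[C]$, and it equals $\mu$ on the neighbours of every core outside the clusters. So we need only check an edge $ab$, where $a$ is recoloured for $C$ and $b\notin N[C]$ is small (possibly $b=t_l$). If $b$ is not recoloured, then $\mu(b)\neq\nu(a)$, as $ab$ is not an exit. If $b$ is recoloured, then $\K(a)$ and $\K(b)$ are non-empty and disjoint, so $ab$ is not active by Lemma~\ref{l-facts}(ii). Thus $\psi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-alg} for $H=rP_4$]
Apply Lemma~\ref{l-clean} with $m=r+1$ and reduce each member of the family. A forbidden path that repeats $m$ times gives an induced $rP_4$, so every resulting instance $(G,L)$ is tame. Define $T$ as in Lemma~\ref{l-piece}. If some active component of $G-T$ has no colouring, we answer no for this instance. Otherwise we form a {\sc $2$-Sat} formula whose variables are the colours of the vertices of $T$. It excludes monochromatic edges in $T$. It also excludes every assignment to one or two vertices of $T$ that does not extend to some active component of $G-T$. By Lemma~\ref{l-piece}, this takes polynomial time.

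Every colouring of $(G,L)$ satisfies the formula. Conversely, suppose that a satisfying assignment does not extend to some active component $U$. Take a minimal $T'\subseteq T$ whose colours do not extend to $U$. Then $T'$ contains three vertices $t_1,t_2,t_3$, and for each $j$ the colours of $T'\setminus\{t_j\}$ extend to a colouring $\phi_j$ of $U$. Lemma~\ref{l-helly}, applied to $G[U\cup\{t_1,t_2,t_3\}]$, gives a colouring of $U$ that is compatible with all of $T'$, a contradiction.
\end{proof}

\section{The Proof of Theorem~\ref{t-alg} for $rP_2+P_5$ and $rP_1+P_3+P_5$}\label{s-p5}

There are three partitions $\tau$ of $\{1,2,3,4\}$ into two sets of size~$2$. An instance is {\it split by $\tau$} if both members of $\tau$ appear as lists on every induced $P_5$, and at least one appears on every induced $P_3$.

\begin{lemma}\label{l-split}
Let $G_0$ be $H$-free, where $H\in\{rP_2+P_5,\ rP_1+P_3+P_5\}$. Let $(G,L)$ be a reduced instance with a big vertex $c$ and an induced path $P$ on five vertices. If every pattern that is a subinstance of $(G,L)$ repeats $r+6$ times in $G_0$, then $(G,L)$ is split by some $\tau$.
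\end{lemma}

\begin{proof}
Suppose not. For each $\tau$, choose an induced path $W_\tau$ on five or three vertices that witnesses this. We also choose a set $Y$ containing $c$. If $H=rP_1+P_3+P_5$, let $Y$ consist of five vertices that are connected by active edges, using~(R4). If $H=rP_2+P_5$, let $Y=\{c,a_1,a_2,a_3\}$, where the $a_i$ are neighbours of $c$, not necessarily distinct, whose lists together contain at least three colours. These exist by~(R2).

Let $F$ be induced by $P$, $Y$, the three paths $W_\tau$ and, for each $W_\tau$ on three vertices, an active neighbour of its middle vertex. Then $F$ has at most $25$ vertices, so $(F,L)$ repeats $r+6$ times in~$G_0$. Two vertices $u,v$ of $F$ are {\it joined} if $u^sv^t$ is an edge for some $s\neq t$. Joined vertices are opposite. A vertex is {\it free} if it is joined to no vertex; for example, $c$ is free.

If $u$ and $v$ are joined, then any three copies of $F$ contain an induced path $v^su^qv^t$, where $q$ is the least or the greatest of the three indices. Suppose in addition that $v$ has a neighbour $y$ in $F$ that is joined to neither $u$ nor $v$. Then the copies of $vy$ form an induced matching, and $y^sv^su^qv^ty^t$ is an induced $K_{1,2}^1=P_5$. We call it the {\it star on $(u,v,y)$}. Below, different components of $H$ are always placed in different copies of $F$.

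First let $H=rP_1+P_3+P_5$. As $G$ is $K_5$-free, $Y$ contains an induced $P_3$. If all vertices of $Y$ are free, then this path, $P$ and $r$ copies of $c$ give $H$. So $Y$ has an edge $yv$ with $y$ free and $v$ joined to some $u$. Let $\tau=\{L(u),L(v)\}$. The star on $(u,v,y)$ has no neighbours in other copies of $F$, apart from copies of vertices with lists in $\tau$. Hence the vertices of $F$ with lists outside $\tau$ contain neither an induced $P_3$ nor a joined pair, since either would give $H$ together with the star and $r$ copies of $c$. Therefore $W_\tau$ has five vertices and contains no joined pair. Its copies induce $(r+6)P_5$, which contains $H$, a contradiction.

Now let $H=rP_2+P_5$. The copies of an edge $ca_i$ are pairwise anticomplete. Hence:
\begin{itemize}
\item[($*$)] if an induced $P_5$ of $G_0$ lies in at most three copies of $F$, then each $a_i$ is joined to a vertex that has a copy on this path.
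\end{itemize}
In particular, $a_1$ is joined to some $u\in P$. Let $\tau=\{L(a_1),L(u)\}$. Applying~($*$) to the star on $(u,a_1,c)$ shows that every $L(a_i)$ belongs to $\tau$. Both members of $\tau$ appear, as these lists contain three colours. By~($*$), $W_\tau$ cannot have five vertices. So $W_\tau$ has three vertices, none with a list in~$\tau$. Let $x$ be an end of $W_\tau$, let $y$ be its middle vertex, and let $w$ be the chosen active neighbour of $y$.

Every edge of $F$ whose two lists are outside $\tau$ has joined ends. Otherwise $r$ copies of it, together with the star on $(u,a_1,c)$, give $H$. Thus $x$ and $y$ are joined, and $L(w)\in\tau$. Choose $i$ with $L(a_i)=L(w)$. Then $a_i$ meets $x$, $y$ and $w$, so the star on $(x,y,w)$ contradicts~($*$).
\end{proof}

We will translate split instances into the following constraint problem. In a {\it port system}, the domain of each variable consists of $0$ and at most two disjoint pairs of other values, called {\it ports}. Each constraint is a set of allowed pairs and has two {\it ends}, which may be at the same variable. At each variable exactly one end is the {\it owner} end. Every other end is {\it plain}, which means that it is assigned a port $P$ of its variable with the following property: if an allowed pair has an entry outside $P$ at this end, then it remains allowed when that entry is changed arbitrarily.

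\begin{lemma}\label{l-port}
We can decide in polynomial time whether a port system has a solution.
\end{lemma}

\begin{proof}
A {\it demand} for a variable is its whole domain, a port, or a one-element subset of a port. Under inclusion, the demands form a rooted tree. At a plain end with port $P$, the {\it view} of a demand $D$ is $D$ if $D\subseteq P$, and the whole domain otherwise.

A variable $x$ {\it reads} a variable $x'$ if the constraint with its owner end at $x$ has a plain end at~$x'$. Each variable reads at most one variable, so the cycles of this relation (including loops) are disjoint. For $x$ on a cycle, let $P_x$ be the port at which its predecessor on the cycle reads it. We look for a demand $D_x$ for each variable $x$ such that:
\begin{itemize}
\item[(a)] for every constraint, every choice of values from the views at its plain ends can be completed to an allowed pair by values from the demands at its owner ends;
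\item[(b)] if $x$ is on a cycle whose constraints have no solution with $x\in P_x$, then $D_x\not\subseteq P_x$.
\end{itemize}
The hypothesis in~(b) can be tested by dynamic programming. A solution of the port system gives such demands: replace $0$ by the whole domain and any other value $p$ by $\{p\}$.

Conversely, given such demands, we choose a value in each $D_x$. Constraints with two plain ends then hold automatically. For a constraint with two owner ends, we choose both values by~(a). If $x$ reads a variable that already has a value, we choose the value of $x$ by~(a).

It remains to start this process on each cycle. We can start at a variable whose demand is a singleton. We can also start with a value in some $D_x$ that is allowed together with every value of the variable that $x$ reads. By~(a) and the definition of a plain end, such a value exists whenever the view that $x$ reads is the whole domain. So we may assume that $D_x=P_x$ for every $x$ on the cycle. By~(b), the constraints of the cycle have a solution in which some variable $x$ lies in $P_x$. If all variables do, we use this solution. If not, some $x$ with a value in $P_x$ reads some $x'$ with a value outside $P_{x'}$, and we can start with this value of $x$.

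Finally, we show that conditions (a) and (b) are preserved by taking medians in the trees of demands. For~(b) this holds because the permitted demands form a subtree. Let $D$ be the median of $D_1$, $D_2$ and $D_3$. Then $D$ contains at least two of the $D_j$. Moreover, at a plain end, every value in the view of $D$ lies in the views of at least two of the $D_j$. So, once values at the plain ends are chosen, each end of a constraint has two suitable indices $j$. Some index suits both ends, which gives~(a).

The median is a majority operation. Binary constraints on domains of bounded size that are preserved by a majority operation can be solved in polynomial time~\cite{JCC98}.
\end{proof}

\begin{lemma}\label{l-solve}
A reduced instance $(G,L)$ that is split by some $\tau$ can be solved in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $\tau=\{\{1,2\},\{3,4\}\}$. Let $A$ and $A'$ be the sets of vertices with lists $\{1,2\}$ and $\{3,4\}$, respectively, and let $R$ be the set of all other vertices. Then $G-A$ and $G-A'$ are $P_5$-free. The components of $G[R]$ are cliques on at most four vertices, which we call {\it cells}. A colouring of $R$ can be extended to $A$ and to $A'$ independently. We discuss $A$; the case of $A'$ is symmetric.

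Call the components of $G[A]$ {\it bits}. By~(R3), each bit is bipartite, and no vertex of $R$ has neighbours on both of its sides. Two vertices of $R$ are {\it equal-linked} if they have neighbours on the same side of some bit, and {\it cross-linked} if they have neighbours on different sides of some bit. Two vertices of $R$ with colours in $\{1,2\}$ {\it conflict} if they are equal-linked and have different colours, or are cross-linked and have the same colour. A colouring of $R$ extends to $A$ if and only if it has no conflict.

A component $Q$ of $G-A'$ with at least three cells is a {\it hub}. We first determine the links in a hub $Q$.

At most one bit of $Q$ has an edge. Otherwise we could extend a shortest path between two such bits by one vertex at each end, and obtain an induced path on at least five vertices. Let $Z$ be the bit with an edge if there is one, and otherwise a bit adjacent to as many cells as possible.

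Every cell of $Q$ is adjacent to $Z$. Suppose not. If $Z$ has an edge, take a shortest path from $Z$ to a cell not adjacent to it. This path has at least four vertices, and it extends inside $Z$ to a longer induced path, a contradiction. If $Z=\{a\}$, then by connectivity some bit $\{a'\}$ is adjacent to cells $K$ and $K'$ such that $a$ is adjacent to $K$ but not to $K'$. By the choice of $a$, some cell $K''$ is adjacent to $a$ but not to $a'$. An induced path through $K''$, $a$, $K$, $a'$, $K'$ gives a contradiction.

Let $Z^+$ and $Z^-$ be the sides of $Z$, one of which may be empty. A vertex of $R$ has {\it sign} $+$ or $-$ if it has a neighbour in $Z^+$ or $Z^-$, respectively. Let $k,k'\in R$ be non-adjacent vertices that have signs. By considering a shortest path between them with interior in $Z$, and using that $Q$ is $P_5$-free, we find:
\begin{itemize}
\item[(i)] if their signs are equal, then they have a common neighbour in $Z$;
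\item[(ii)] if their signs differ, then they have the same neighbours in $Q-N[Z]$.
\end{itemize}

A cell is {\it pure} if all its vertices have one and the same sign. At most one cell of $Q$ is not pure. Indeed, suppose that there are two. If some sign appears in both, then by~(i) some vertex of $Z$ has a neighbour and a non-neighbour in each, which gives an induced $P_5$. Otherwise each of the two cells contains only one sign and also a vertex without a sign, which contradicts~(ii).

Choose one cell of $Q$ as its {\it owner}, such that all other cells are pure. We call these other cells, of which there are at least two, and their vertices {\it ordinary}. Cross-links arise only from $Z$. So ordinary vertices of the same sign are equal-linked and not cross-linked.

We claim that ordinary vertices of the same sign have the same links to each vertex $o$ of the owner. If both signs appear among the ordinary vertices, then by~(ii) all ordinary vertices have the same set $W$ of neighbours in $A\setminus Z$, and the claim follows. So suppose that all have sign $+$, say. The claim is clear if $o$ has sign $+$. Otherwise, suppose that $o$ and an ordinary vertex $k$ have a common neighbour $a'\in A\setminus Z$. Let $k'$ lie in another ordinary cell, and let $a\in Z^+$ be a common neighbour of $k$ and $k'$. As $oa'kak'$ is not an induced path, $k'$ is adjacent to $a'$. Repeating the argument from $k'$ shows that all ordinary vertices are adjacent to $a'$. The claim follows.

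An ordinary vertex with a colour in $\{1,2\}$ has a {\it value}, namely the pair consisting of its sign and its colour. If both signs appear and $W=\emptyset$, then we identify $(+,1)$ with $(-,2)$, and $(+,2)$ with $(-,1)$, since these values force the same colouring of $Z$ and affect no other bit. In every case, two ordinary vertices conflict if and only if their values differ. The conflicts of an ordinary vertex with the owner depend only on its value.

We introduce a variable for $Q$, whose domain consists of $0$ and these values. The two values of a sign form a port. We require that every ordinary vertex with a colour in $\{1,2\}$ has the value of the variable. We also require that the owner has no internal conflict and, if the value is not~$0$, no conflict with a vertex of that value. A colouring of $R\cap Q$ has no conflict if and only if it meets these requirements for some value. For an ordinary cell, a value outside the port of its sign forbids the colours $1$ and $2$. A colouring of the cell that avoids these colours suits every value.

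We do this for all hubs of $G-A'$ and of $G-A$. Now connect two cells if they are the only two cells in a component of $G-A'$ or of $G-A$. Every cell lies in exactly one component of each of these graphs. Hence the cells form paths and cycles, each of which has at most two incidences with hubs. For each path or cycle, we compute the values of the incident hubs for which its cells can be coloured, meeting the requirements at the hubs and without conflicts in the components that are not hubs. As cells have bounded size, dynamic programming does this in polynomial time.

Each path or cycle thus gives a constraint; we put any missing end at a new variable with domain $\{0\}$, as its owner end. Ordinary cells give plain ends. We obtain a port system that has a solution if and only if $(G,L)$ has a colouring, and we apply Lemma~\ref{l-port}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-alg} for $H\in\{rP_2+P_5,\ rP_1+P_3+P_5\}$]
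Apply Lemma~\ref{l-clean} with $m=r+6$ and reduce each member of the family. We solve a resulting instance by {\sc $2$-Sat} if it has no big vertex, and by Theorem~\ref{t-mim} (or by~\cite{HKLSS10}) if it is $P_5$-free. Otherwise Lemmas~\ref{l-split} and~\ref{l-solve} apply.
\end{proof}

\section{The Proof of Theorem~\ref{t-hard}}\label{s-hard}

We use two familiar devices: a clique that simulates the lists, and edges between vertices with disjoint lists (see, for example,~\cite{BHMP,CGKP15,GPS14}). Both problems are in \NP, and both reductions follow the same scheme.

Take a formula with three literals in each clause. We build an instance $(F,L)$. Each variable gets a vertex with list $\{2,3\}$, where colour $3$ means true. Each clause gets a vertex $c$ with a list of three colours, which we match to its literals. For each such colour $s_0$, we choose a word $s_0s_1\cdots s_m$ in which consecutive letters differ. The word ends in $123$ if the matched literal is positive and in $432$ if it is negative. We add a path $cv_1\cdots v_m$ with $L(v_i)=\{s_{i-1},s_i\}$, where $v_m$ is the variable vertex and $v_1,\ldots,v_{m-1}$ are new.

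If $c$ gets colour $s_0$, then every $v_i$ gets colour $s_i$, so the literal is true. Conversely, given a satisfying assignment, give each clause vertex the colour of a true literal and colour the corresponding path in this way. On every other path, give $v_i$ the colour $s_{i-1}$ for $i<m$. As $s_{m-2}\in\{1,4\}$, this is a colouring. So $(F,L)$ has a colouring if and only if the formula is satisfiable.

We obtain $G$ from $F$ by adding vertices $u_1,\ldots,u_4$ with $L(u_i)=\{i\}$, and then adding an edge between every two vertices with disjoint lists. The vertices $u_i$ form a clique that enforces the lists. Hence $G$ is $4$-colourable if and only if $(F,L)$ has a colouring.

The first reduction is from {\sc $3$-Sat}. Every clause vertex has list $\{1,2,3\}$, and the words are as follows.
\[
\begin{array}{c|ccc}
 & s_0=1 & s_0=2 & s_0=3\\\hline
\text{positive literal} & 1234123 & 214321234123 & 34123\\
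\text{negative literal} & 1234121432 & 21432 & 34121432
\end{array}
\]
The second reduction is from {\sc $3$-Sat} with each clause entirely positive or entirely negative. This problem is \NP-complete, as it expresses {\sc Not-All-Equal $3$-Sat} without negations~\cite{Sc78}. A positive clause has list $\{1,2,3\}$ and words $1234123$, $234123$ and $34123$. A negative clause has list $\{2,3,4\}$ and words $4321432$, $321432$ and $21432$.

Let $\Gamma$ be the set of clause vertices; it is independent in $G$. The other vertices of $F$ fall into four {\it types} $V_{12}$, $V_{23}$, $V_{34}$ and $V_{14}$, according to their lists. The following properties can be read off from the words.
\begin{itemize}
\item[(a)] In both reductions, for each colour $i$, the set $\Gamma$ and the two types containing $i$ induce a graph whose components are stars and paths on at most four vertices.
\item[(b)] The set $\Gamma$ and any one type induce a $P_4$-free graph in the first reduction, and a graph of maximum degree at most~$1$ in the second. In the second reduction every type is independent.
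\item[(c)] The vertices whose lists contain $4$ induce a graph of maximum degree at most~$1$. In the second reduction the same holds for colour~$1$.
\item[(d)] In the first reduction, $\Gamma\cup V_{23}\cup V_{14}$ induces a complete bipartite graph together with isolated vertices, and so is $P_4$-free.
\end{itemize}

Let $X$ be an induced path of $G$ on at least five vertices, and let $Y=V(G)\setminus N[X]$. Every vertex of $Y$ meets every vertex of $X$.

First suppose that $X$ contains one of $u_1,\ldots,u_4$. Then $X$ has an edge $u_ix$ with $x\in V(F)$ and $i\notin L(x)$. Moreover, $Y\subseteq V(F)$ and all lists in $Y$ contain $i$. If $x\in\Gamma$, then~(c) applies to colour~$i$. Otherwise $x$ is opposite to one of the two types containing $i$, so~(b) applies to $Y$. In either case, $G[Y]$ is $P_4$-free in the first reduction and $P_3$-free in the second.

Now suppose that $X\subseteq V(F)$. By~(a), $X$ contains vertices of two opposite types. So $Y$ lies in the union of $\Gamma$ and the other two types.

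Consider the first reduction. If $X$ intersects $V_{12}$ and $V_{34}$, then $G[Y]$ is $P_4$-free by~(d). Otherwise $X$ intersects $V_{23}$ and $V_{14}$, and by~(d) also a third type. Then $G[Y]$ is $P_4$-free by~(b). Hence $G$ is $(P_4+P_5)$-free.

Consider the second reduction, and suppose that $Y$ contains an induced path $X'$ on three vertices. By~(b), $X'$ contains vertices of both of the other types. Then every vertex outside $N[X\cup X']$ meets all four types, and so lies in the independent set $\Gamma$. Hence $G$ is $(P_2+P_3+P_5)$-free. Moreover, $X$ lies in the union of $\Gamma$ and two opposite types. By~(b), the neighbours of a clause vertex in this union form a clique. So the interior of $X$ lies in a complete bipartite graph, and $X$ has at most five vertices. Hence $G$ is also $(P_3+P_6)$-free. \qed

\section{Conclusions}\label{s-con}

Corollary~\ref{c-main}, together with~\cite{PPR21} and Theorem~\ref{t-five}, shows for every pair $(k,H)$ that {\sc List $k$-Colouring} for $H$-free graphs is either solvable in quasi-polynomial time or \NP-complete, and says which. With four colours the boundary is less regular than with five: $P_3+P_5$ and $rP_2+P_5$ lie on the easy side, while $P_2+P_3+P_5$ does not.

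We have not shown that the easy cases can be solved in polynomial time. All steps after Lemma~\ref{l-clean} are polynomial, so it would suffice to find a polynomial-time replacement for that lemma on the three classes of Theorem~\ref{t-alg}. For {\sc $4$-Colouring} without lists, the graphs covered neither by Corollary~\ref{c-main} nor by~\cite{CSZ24} are $H=aP_1+bP_2+P_6$ with $a+b\geq 1$. By Theorem~\ref{t-four}, an efficient algorithm for these would have to exploit the absence of lists.

\end{document}
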